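\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{setting*}{Switching, Asymptotically Linear}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Sharp stability criteria for randomly switching stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
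A stochastic reaction network driven by a finite Markov environment can gain and lose stability many times as the switching rate varies. We give criteria that hold at every switching rate. If the drift is asymptotically linear and the switched linear differential equation has top Lyapunov exponent $\Lambda<0$, then the process converges exponentially fast. For at-most-monomolecular mass-action networks in which every species can be produced from the inflow, we obtain a complete classification, with no irreducibility or non-degeneracy assumption. The process is evanescent if $\Lambda>0$. If $\Lambda=0$, it is null recurrent when a second exponent $\Theta$ is at most one, and evanescent otherwise. The exponent $\Theta$ is the sum of a Brownian persistence exponent and of certain ratios of inflow to branching. We also settle the two conjectures of Cappelletti, Howells and Xu on slow switching: the general one is false and the particular one is true.
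\end{abstract}

\section{Introduction}

Stochastic reaction networks are continuous-time Markov chains that record the molecule counts of finitely many interacting species. When the surroundings fluctuate, it is natural to let the reaction rates depend on a second Markov chain, called the environment. Cappelletti, Howells and Xu \cite{CHX} studied such models when the drift is asymptotically linear and the environment runs at speed $\kappa$. Their four main theorems give sufficient conditions for stability or instability when $\kappa$ is large enough or small enough. For the remaining values of $\kappa$ they showed by example that arbitrarily many phase transitions can occur. They closed with two conjectures about slow switching.

In this paper we decide stability for every $\kappa$. Let $\Lambda=\Lambda(\kappa)$ be the top Lyapunov exponent of the switched linear differential equation given by the drift. Theorem \ref{thm:rec} shows that $\Lambda<0$ implies exponentially fast convergence, in the full setting of \cite{CHX}. Theorem \ref{thm:trans} shows that $\Lambda>0$ implies evanescence, for at-most-monomolecular networks and for some others. These two results contain the four theorems of \cite{CHX}, and they let us settle both conjectures (Examples \ref{ex:false} and \ref{ex:true}).

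Most of the paper concerns the case $\Lambda=0$, in which the phase transitions take place. There Theorem \ref{thm:crit} shows that an at-most-monomolecular mass-action network, all of whose species can be produced from the inflow, is empty at time $t$ with probability $t^{-\Theta+o(1)}$. It identifies $\Theta$ and decides the borderline case $\Theta=1$. For such networks the outcome is the following.
\begin{center}
\begin{tabular}{ll}
$\Lambda<0$ & exponentially fast convergence,\\
$\Lambda=0$ and $\Theta\le1$ & null recurrence,\\
$\Lambda=0$ and $\Theta>1$, or $\Lambda>0$ & evanescence.
\end{tabular}
\end{center}

The role of the sign of $\Lambda$ is familiar from related models. For switched cooperative differential equations it was studied in \cite{BS,BLSS}. For discrete-time multitype branching processes with immigration in a random environment, the case $\Lambda<0$ is treated in \cite{Key,Roi}. Our Lyapunov functions in Sections \ref{sec:rec} and \ref{sec:trans} follow the classical device of integrating a small moment of the linear system \cite{Kha}. Their concavity is what allows arbitrary kinetics in Theorem \ref{thm:rec}. Structural conditions for positive recurrence of switching monomolecular networks appear in \cite{CPW}. For a single environment, Wu, Kang and Jia \cite{WKJ} recently classified convergence to equilibrium for reducible linear networks, and ruled out positive recurrence of interior states in the divergent regimes.

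Several special mechanisms are known in the critical case. For one type in a constant environment, recurrence depends on the ratio of immigration to offspring variance \cite{Pak}. Critical branching with immigration in a random environment is studied in \cite{Bau,IJ}. Aoun, Brofferio and Peign\'e \cite{ABP} proved recurrence of critical affine recursions under contraction and non-degeneracy hypotheses. For multidimensional Lindley processes, recurrence is governed by exit times from cones \cite{CK,PW}. All of these mechanisms can act together in a reducible network. We know of no earlier criterion that covers this situation.

The rest of this section fixes notation and the setting. Sections \ref{sec:rec}, \ref{sec:trans} and \ref{sec:crit} treat $\Lambda<0$, $\Lambda>0$ and $\Lambda=0$. Section \ref{sec:ex} contains examples, and Section \ref{sec:open} lists what we leave open. Two lemmas on Brownian motion are proved in the Appendix. Numbered references to \cite{CHX} are to the version of July 2025.

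\subsection{Notation and Terminology}

We write $[n]=\{1,\dots,n\}$, $|x|$ for the $\ell^1$ norm of a vector, and $\|A\|$ for the sum of the absolute values of the entries of a matrix. Inequalities between vectors or matrices are entrywise, and $\one$ is a vector of ones. For $C\subseteq[d]$, $x_C$ and $A^C$ are the corresponding subvector and principal submatrix. Vectors indexed by $C$ are padded with zeros when needed. The letters $c,K$ denote positive constants that may depend on the model, including $\kappa$, and may change from line to line.

As in \cite{CHX}, a state is \emph{evanescent} if the chain started there tends to infinity with positive probability. A chain \emph{converges exponentially fast} if it is exponentially ergodic on each closed communicating class, and the time to enter such a class has a finite exponential moment, of an order not depending on the initial state. We use the following criterion (\cite[Theorem 7.1]{MT}, in the form of \cite[Theorem 48]{CHX}). A chain with generator $\mathcal L$ converges exponentially fast if some $V\ge0$ with finite sublevel sets satisfies $\mathcal LV\le-cV+K$.

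\subsection{Setting}

\begin{setting*}[SAL]
For each $i\in[n]$, let $\mathcal R_i$ be a finite set of reactions $y\to y'$ among species $S_1,\dots,S_d$. Their rates $\lambda_{i,y\to y'}(x)$ vanish when $x+y'-y\notin\ZZ^d_{\ge0}$, and satisfy
\begin{equation}\label{eq:drift}
\sum_{y\to y'\in\mathcal R_i}\lambda_{i,y\to y'}(x)(y'-y)=M_ix+o(|x|)
\end{equation}
for a matrix $M_i$. The environment $I_t$ is a Markov chain on $[n]$ with irreducible rate matrix $\kappa Q=(\kappa q_{ij})$ and stationary distribution $w$. While $I_t=i$, the counts $X_t\in\ZZ^d_{\ge0}$ evolve according to $\mathcal R_i$. We write $Z_\kappa=(X,I)$, denote its generator by $\mathcal L$, and put $M=\sum_iw_iM_i$.\hfill //
\end{setting*}

Evaluating \eqref{eq:drift} on the coordinate axes shows that the off-diagonal entries of $M_i$ are non-negative. The chain is non-explosive because $\mathcal L|x|\le K(1+|x|)$.

We call the model \emph{linear} if it has mass-action kinetics and at-most-monomolecular sources. Then $S_l\to y\in\mathcal R_i$ fires at rate $k_{i,S_l\to y}\,x_l$, and an inflow reaction $0\to y$ fires at rate $k_{i,0\to y}$. The drift equals $M_ix+\iota_i$, where $\iota_i=\sum_yk_{i,0\to y}\,y$.

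Species $l$ \emph{leads to} $m$, written $l\preceq m$, if there is a sequence $l=l_0,\dots,l_r=m$ with $r\ge0$ and $M_{l_jl_{j-1}}>0$ for each $j$. The equivalence classes of this preorder are the \emph{blocks}, and $\preceq$ partially orders them. In a linear model, $m$ is \emph{fed} if some product of an inflow reaction leads to $m$. Every species is fed when $Z_\kappa$ is irreducible on $\ZZ^d_{\ge0}\times[n]$. In general, unfed species never appear if $X_0=0$, so in that case they can be deleted.

Let $\Phi(t,s)\ge0$ solve $\partial_t\Phi(t,s)=M_{I_t}\Phi(t,s)$ with $\Phi(s,s)=\mathrm{Id}$. Define $\Phi^C$ in the same way from the matrices $M_i^C$. By the subadditive ergodic theorem, the limits
\[
\Lambda=\lim_{t\to\infty}t^{-1}\log\|\Phi(t,0)\|,\qquad \Lambda_C=\lim_{t\to\infty}t^{-1}\log\|\Phi^C(t,0)\|
\]
exist almost surely and in $L^1$ from every initial environment, and are deterministic. Since $\Phi$ is block triangular, $\Lambda$ is the maximum of $\Lambda_C$ over the blocks. (This standard fact also follows from Lemma \ref{lem:walk} and \eqref{eq:duhamel}.)

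\section{Recurrence}\label{sec:rec}

The first theorem places no restriction on $\kappa$ or on the kinetics.

\begin{theorem}\label{thm:rec}
In the SAL setting, if $\Lambda<0$ then $Z_\kappa$ converges exponentially fast.
\end{theorem}

The switched differential equation has generator
\[
\mathcal AV(x,i)=\nabla V(x,i)\cdot M_ix+\kappa\sum_jq_{ij}V(x,j).
\]

\begin{remark}
The functions $h(x,i)$, linear in $x$, that are built in the proofs of \cite[Theorems 4 and 8]{CHX} satisfy $\mathcal Ah\le-ch$. Hence $\E\|\Phi(t,0)\|$ decays exponentially and $\Lambda<0$. So both theorems are cases of Theorem \ref{thm:rec}.\hfill //
\end{remark}

The following lemma is also used in the next section.

\begin{lemma}\label{lem:V}
Fix $\delta\in\RR$ and $T>0$. For nonzero $x\in\RR^d_{\ge0}$ put $V(x,i)=\int_0^T\E_i|\Phi(t,0)x|^\delta\,dt$. Then $c|x|^\delta\le V\le K|x|^\delta$, the derivatives of $V$ of order $j=1,2$ are $O(|x|^{\delta-j})$, and
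\[
\mathcal AV(x,i)=\E_i|\Phi(T,0)x|^\delta-|x|^\delta .
\]
The same holds with $\Phi^C$, $M_i^C$ and $x_C$ in place of $\Phi$, $M_i$ and $x$.
\end{lemma}
\begin{proof}
For $t\le T$, $|\Phi(t,0)x|=\one\Phi(t,0)x$ is a linear form in $x$ with coefficients between $e^{-KT}$ and $e^{KT}$. This gives the bounds. By the Markov property,
\[
\E_iV(\Phi(h,0)x,I_h)-V(x,i)=\Big(\int_T^{T+h}-\int_0^h\Big)\E_i|\Phi(t,0)x|^\delta\,dt.
\]
Divide by $h$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Choose $T$ with $\E_i\log\|\Phi(T,0)\|<0$ for all $i$. Differentiating at $\delta=0$, we find $\delta\in(0,1)$ with $\E_i\|\Phi(T,0)\|^\delta<1$ for all $i$. The function $V$ of Lemma \ref{lem:V}, with $V(0,i)=0$, then satisfies $\mathcal AV\le-c|x|^\delta$. It is concave in $x$, so for $x\ne0$
\[
V(x+y'-y,i)-V(x,i)\le\nabla V(x,i)\cdot(y'-y).
\]
Multiply by the rates, sum, and use \eqref{eq:drift} to obtain $\mathcal LV\le\mathcal AV+o(|x|^\delta)$. Hence $\mathcal LV\le-cV+K$.
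\end{proof}

\section{Transience}\label{sec:trans}

\subsection{Arbitrary Switching Rates}

\begin{theorem}\label{thm:trans}
Work in the SAL setting.
\begin{itemize}
\item[(a)] Suppose that the model is linear and that $\Lambda_C>0$ for a block $C$. Then $(x,i)$ is evanescent if $C$ is fed or if some species in $\supp(x)$ leads to $C$.
\item[(b)] Suppose that $M$ is irreducible, that $\Lambda>0$, and that all rates are $o(|x|^2)$. Then $(x,i)$ is evanescent whenever $|x|$ is large enough.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\varphi^i$ be the coefficient vectors in the Lyapunov functions used for \cite[Theorems 10 and 16]{CHX}. The estimates given there, together with $\log z\ge1-1/z$, show that $\mathcal A\log(\varphi^i\cdot x)\ge c$ wherever $\varphi^i\cdot x>0$. So every species in their support leads to a block with positive exponent, and part (a) contains both theorems.\hfill //
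\end{remark}

\begin{remark}\label{rem:quad}
In (b), $o(|x|^2)$ cannot be replaced by $O(|x|^2)$. Take the mass-action reactions $0\to S\to2S$ with constants $1$, and $S\leftarrow2S\to3S$ with constants $2$. Then $\Lambda=1$, but $\mathcal Lx^{1/4}=(-\frac18+o(1))x^{1/4}$.\hfill //
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
In case (b) put $C=[d]$. Almost surely $\Phi^C(t,0)$ is strictly positive from some time on. Hence the smallest column sum $m_t$ of this matrix satisfies $t^{-1}\log m_t\to\Lambda_C$. As above, we can choose $T$ and $\delta<0$ with $\E_im_T^\delta<1$ for all $i$. Let $V$ be the function of $(x_C,i)$ given by Lemma \ref{lem:V}. Since $|\Phi^C(T,0)x_C|\ge m_T|x_C|$, we have $\mathcal AV\le-c|x_C|^\delta$.

In case (a), a reaction whose source is not in $C$ cannot decrease $x_C$, and so cannot increase $V$. The remaining reactions have total rate $O(|x_C|)$ and give $x_C$ the drift $M_i^Cx_C$. In both cases, Taylor's formula therefore yields $\mathcal LV\le\mathcal AV+o(|x_C|^\delta)$. Thus $\mathcal LV\le-cV$ on $\{|x_C|\ge R\}$ for some large $R$.

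Let $\tau$ be the exit time of this set. Stopped at $\tau$, the process $e^{ct}V(Z_\kappa(t))$ is a non-negative supermartingale. Therefore $\PP(\tau<\infty)\le K(|x_C|/R)^\delta$, which is less than one for large $|x_C|$. On $\{\tau=\infty\}$ the supermartingale is almost surely bounded, so $|X_t|\to\infty$. This proves (b).

For (a) it remains to show that $|x_C|$ can be made arbitrarily large. By hypothesis we can reach a state with $x_C\ne0$. Since $\Lambda_C>0$, some column of some $M_j^C$ has positive sum. So some reaction with source in $C$ has at least two product molecules in $C$. Any molecule in $C$ can be turned into the source of this reaction by reactions that do not lower $|x_C|$. We do this, fire the reaction, and repeat.
\end{proof}

\subsection{Slow Switching}

The next bound will replace the general conjecture of \cite{CHX}. Let $r_i(m)$ be the largest eigenvalue of the maximal irreducible principal submatrix of $M_i$ that contains the index $m$.

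\begin{prop}\label{prop:slow}
If $m$ belongs to the block $C$, then $\Lambda_C\ge\sum_iw_ir_i(m)-K\kappa$, where $K$ does not depend on $\kappa$.
\end{prop}
\begin{proof}
The function $t\mapsto e^{-r_i(m)t}(e^{tM_i})_{mm}$ is positive and continuous. By the Perron--Frobenius theorem it has a positive limit, so it is bounded below by some $c_0\in(0,1]$. A diagonal entry of a product of non-negative matrices is at least the product of the diagonal entries. If the environment jumps $n_t$ times before $t$, it follows that
\[
\log\Phi^C(t,0)_{mm}\ge\int_0^tr_{I_s}(m)\,ds+(n_t+1)\log c_0.
\]
Finally, $n_t/t\to\kappa\sum_iw_i|q_{ii}|$.
\end{proof}

\section{The Critical Case}\label{sec:crit}

Throughout this section the model is linear, every species is fed, and $\Lambda=0$. Unless stated otherwise, $(I_t)_{t\in\RR}$ is stationary and $X_0=0$.

\subsection{The Exponent $\Theta$}

Call a block $C$ \emph{critical} if $\Lambda_C=0$. We will see that the limit
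\[
\Sigma=\lim_{t\to\infty}t^{-1}\Cov\Big(\big(\log\|\Phi^C(t,0)\|\big)_{C\text{ critical}}\Big)
\]
exists. A critical block is \emph{diffusive} if $\Sigma_{CC}>0$, and \emph{rigid} otherwise. From now on we restrict $\Sigma$ to the diffusive blocks.

Let $B$ be a centered Brownian motion with covariance $\Sigma$. For a continuous path $\omega$ with one coordinate for each diffusive block, define
\[
L_\omega(s,t)=\max\sum_{j=1}^r\big(\omega^{C_j}(s_j)-\omega^{C_j}(s_{j-1})\big).
\]
The maximum is over $r\ge1$, chains $C_1\succ\dots\succ C_r$ of diffusive blocks, and times $s=s_0\le\dots\le s_r=t$. Put
\[
\Omega_t=\{L_B(0,s)\le1\text{ for all }s\le t\},\qquad p(t)=\PP(\Omega_t),\qquad \gamma=-\lim_{t\to\infty}\frac{\log p(t)}{\log t}.
\]
By Lemma \ref{lem:persist}, this \emph{persistence exponent} exists in $[\frac12,\infty]$. If there are no diffusive blocks, we set $L=-\infty$, $p=1$ and $\gamma=0$.

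Now let $C$ be rigid. By Lemma \ref{lem:rigid}, there are positive stationary functions of the environment, a row vector $u_t$ and a column vector $v_t$ indexed by $C$, with
\[
\dot u_t=-u_tM^C_{I_t},\qquad \dot v_t=M^C_{I_t}v_t,\qquad u_tv_t=1.
\]
They are unique up to $(u,v)\mapsto(cu,v/c)$. For a row vector $g$, define the row vector $\Gamma_i(g)$ by
\[
\Gamma_i(g)_l=\frac12\sum_{S_l\to y\in\mathcal R_i}k_{i,S_l\to y}\Big((g\cdot y)^2-\sum_mg_m^2y_m\Big).
\]
The effective inflow rate and the effective branching rate of $C$ are
\[
a_C=\lim_{H\to\infty}\E\big[u_0\Phi(0,-H)\iota_{I_{-H}}\big]\in(0,\infty],\qquad b_C=\E\big[\Gamma_{I_0}(u_0)v_0\big]\in[0,\infty).
\]
The first limit is increasing (Lemma \ref{lem:up}), and $a_C/b_C$ does not depend on the normalization of $u$. With the convention $a/0=\infty$, we set
\[
\Theta=\gamma+\sum_{C\text{ rigid}}\frac{a_C}{b_C}\in(0,\infty].
\]

\begin{theorem}\label{thm:crit}
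Suppose that the model is linear, that every species is fed, and that $\Lambda=0$. If $\Theta<\infty$, then as $t\to\infty$
\begin{equation}\label{eq:main}
c\,t^{-\Theta}\le\PP(X_t=0)\le\E\,2^{-|X_t|}\le t^{-\Theta+o(1)}.
\end{equation}
If $\Theta=\infty$, then $\E\,2^{-|X_t|}$ decays faster than every power of $t$. Consequently:
\begin{itemize}
\item[(a)] If $\Theta\le1$, the states $(0,i)$ belong to one null recurrent class, which the chain enters almost surely from every state.
\item[(b)] If $\Theta>1$, then $|X_t|\to\infty$ almost surely from every state.
\end{itemize}
\end{theorem}

Together with Theorems \ref{thm:rec} and \ref{thm:trans}, this gives the classification announced in the introduction.

\begin{cor}
Consider a linear model in which every species is fed, at any switching rate. It has a stationary distribution iff it converges exponentially fast iff $\Lambda<0$. It has a null recurrent state iff $\Lambda=0$ and $\Theta\le1$. In all other cases every state is evanescent.
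\end{cor}

\begin{remark}
If $C$ is rigid, Lemma \ref{lem:rigid} shows that $\|e^{tM_i^C}\|$ stays between two positive constants. So every $M_i^C$ has largest eigenvalue $0$. Suppose that there is only one critical block and that it fails this condition. Then $\Theta=\frac12$ and the process is null recurrent. This applies at every zero of $\Lambda(\kappa)$ in \cite[Examples 21 and 40]{CHX}.\hfill //
\end{remark}

The idea of the proof is to run time backwards and count the immigrant families that are still alive. A rigid block contributes about $(a_C/b_C)\log t$ of them, which costs a factor $t^{-a_C/b_C}$. The diffusive blocks contribute many families unless the environment keeps all their growth factors small, which costs a factor $t^{-\gamma}$.

\subsection{The Backward Equation}

Put $J_t=I_{-t}$, $A_t=M_{J_t}$ and $\mathcal F_t=\sigma(J_s:s\le t)$. For $s\le t$, put $\Psi(s,t)=\Phi(-s,-t)$. Then $J$ is a stationary irreducible Markov chain and $\partial_t\Psi(s,t)=\Psi(s,t)A_t$. From now on $u$ and $v$ are also indexed by reversed time.

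For a row vector $g\in[0,1]^d$, let $\varphi_y(g)=1-\prod_m(1-g_m)^{y_m}$ and
\[
F_j(g)_l=\sum_{S_l\to y\in\mathcal R_j}k_{j,S_l\to y}\big(\varphi_y(g)-g_l\big),\qquad \beta_j(g)=\sum_{0\to y\in\mathcal R_j}k_{j,0\to y}\,\varphi_y(g).
\]
Given the environment, $X$ is a branching process with Poisson immigration. The backward equation for its generating function gives, with $0^0=1$,
\begin{equation}\label{eq:dual}
\E(1-\sigma)^{|X_t|}=\E e^{-\Xi_t},\qquad\text{where}\quad \Xi_t=\int_0^t\beta_{J_s}(g(s))\,ds,\quad \dot g=F_{J_s}(g),\quad g(0)=\sigma\one.
\end{equation}
We use $\sigma=1$ and $\sigma=\frac12$.

The differential equation is cooperative, so it obeys the comparison principle. The component $F_j(g)_l$ involves only those $g_m$ with $l\preceq m$. The function $\beta_j$ is increasing, and $c\,g\iota_j\le\beta_j(g)\le g\iota_j=\beta_j(g)+O(|g|^2)$. For $g'\ge0$ with $g+g'\le\one$, and for $x\in[0,1]$, we have
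\begin{equation}\label{eq:F}
0\le gM_j-F_j(g)=\Gamma_j(g)+O(|g|^3),\qquad F_j(g+g')\le F_j(g)+g'M_j,\qquad F_j(xg)\ge xF_j(g).
\end{equation}

The next lemma shows that $\Xi_t$ can be small only if $\Psi$ stays small.

\begin{lemma}\label{lem:feedback}
For $k\in\ZZ_{\ge0}$ let $\Pi_k=\sum_{0\le j<k}|g(j)|$. Then $\E e^{-\Xi_k+c\Pi_k}\le1$ and $\|\Psi(0,k)\|\le Ke^{K\Pi_k}$. Consequently, for some $c>0$,
\[
\sup_t\E\Big[e^{-\Xi_t}\max_{s\le t}\|\Psi(0,s)\|^c\Big]<\infty.
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:entry}
g(s)\ge e^{-K|g(k)|}\,g(k)\Psi(k,s)\qquad\text{for }s\in[k,k+1].
\end{equation}
On this interval $|g(s)|\le K|g(k)|$. Also $\varphi_y(g)\ge1-e^{-g\cdot y}\ge e^{-g\cdot y}\,g\cdot y$. Let $K_0$ exceed the total reaction rate of any single molecule, and put $\tilde A_s=A_s+K_0\mathrm{Id}\ge0$. Then $\dot g\ge\tau g\tilde A_s-K_0g$, where $\tau=e^{-K|g(k)|}$. Hence
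\[
g(s)\ge e^{-K_0(s-k)}g(k)\sum_{j\ge0}\tau^jW_j,\qquad W_j=\int_{k<s_1<\dots<s_j<s}\tilde A_{s_1}\cdots\tilde A_{s_j}\,ds_1\cdots ds_j,
\]
while $\Psi(k,s)=e^{-K_0(s-k)}\sum_jW_j$.

The entry $(W_j)_{ml}$ is the total weight of the timed walks of $j$ steps from $m$ to $l$. Erasing the loops of such a walk leaves a timed walk from $m$ to $l$ with $r<d$ steps. The erased steps are $j-r$ pairs (time, edge), and all such collections together have weight at most $K^{j-r}/(j-r)!$. Therefore
\[
W_j\le\sum_{r<d,\ r\le j}\frac{K^{j-r}}{(j-r)!}\,W_r,\qquad\text{and so}\qquad \sum_jjW_j\le(d+K)e^K\sum_jW_j.
\]
Jensen's inequality, applied to each entry, gives $\sum_j\tau^jW_j\ge\tau^{(d+K)e^K}\sum_jW_j$. This proves \eqref{eq:entry}. Iterating it gives the bound on $\|\Psi(0,k)\|$.

Since every species is fed, all entries of $\E[\int_k^{k+1}\Psi(k,s)\iota_{J_s}ds\mid\mathcal F_k]$ are at least $c$. By \eqref{eq:entry}, $\E[\Xi_{k+1}-\Xi_k\mid\mathcal F_k]\ge c|g(k)|$. The increment is bounded, so $\E[e^{-(\Xi_{k+1}-\Xi_k)}\mid\mathcal F_k]\le e^{-c|g(k)|}$ for a smaller $c$. Thus $e^{-\Xi_k+c\Pi_k}$ is a supermartingale.
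\end{proof}

\subsection{Products of the Mean Matrices}

A quantity is \emph{negligible} if it decays faster than every power of a parameter $N\to\infty$. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability. Below, $\eps>0$ is arbitrarily small but fixed.

Let $f_t$ be a stationary function of $J$, possibly depending on $N$, with $|f_t|\le K$. Call it \emph{local} if, for every $\eps$, $f_0$ is within negligible $L^1$ distance of a function of $(J_s)_{|s|\le N^\eps}$. For local $f$, w.o.p.
\begin{equation}\label{eq:lln}
\Big|\int_s^t(f_r-\E f_0)\,dr\Big|\le N^\eps\big(1+\sqrt{t-s}\big)\qquad\text{for all }0\le s\le t\le2N.
\end{equation}
To see this, take $h=N^{\eps/3}$ and replace $f$ by its approximation of range $h$. Cut time into intervals of length $h$, and group the intervals by their index modulo $4$. Within a group, the integrals depend on stretches of $J$ at distance at least $h$ from each other. They are therefore within negligible total variation distance of independent variables, and Hoeffding's inequality applies.

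Call $[k,k+1]$, $k\in\ZZ$, \emph{mixing} if $\Psi(k,k+1)_{ml}\ge\eta$ whenever $l\preceq m$. For small $\eta>0$ this has probability at least $\eta$ given $\mathcal F_k$, because $J$ can visit all environments $d$ times over in unit time. Let $\nu(s,t)$ count the mixing intervals inside $[s,t]$. It dominates a binomial variable. Hence w.o.p. $\nu(s,s+N^\eps)\ge cN^\eps$ for all $|s|\le3N$.

Let $C$ be a block. In Hilbert's projective metric, non-negative matrices with positive diagonal are non-expanding, and positive matrices with bounded ratios of entries are uniform contractions \cite[Chapter 3]{Sen}. So if $\nu(s,t)\ge1$, then
\begin{equation}\label{eq:birk}
\text{the rows of }\Psi^C(s,t)\text{ are within Hilbert distance }Ke^{-c\nu(s,t)}\text{ of one another.}
\end{equation}
This use of the Hilbert metric follows \cite{BS,BLSS}. In particular, $\one\Psi^C(s,t)/|\one\Psi^C(s,t)|$ converges as $s\to-\infty$ to a positive, stationary, $\mathcal F_t$-measurable vector $\hat u_t$. Define
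\[
\rho^C_t=\hat u_tA^C_t\one,\qquad Y^C_t=\int_0^t\rho_s^C\,ds,\qquad\text{so that}\qquad \hat u_s\Psi^C(s,t)=e^{Y^C_t-Y^C_s}\hat u_t.
\]
We write $Y_t$ for the vector of the $Y^C_t$ with $C$ diffusive.

\begin{lemma}\label{lem:walk}
For every block $C$ we have $|\E[\rho^C_t\mid\mathcal F_0]-\Lambda_C|\le Ke^{-ct}$. W.o.p., for all $0\le s\le t\le2N$,
\[
\big|\log\|\Psi^C(s,t)\|-(Y^C_t-Y^C_s)\big|\le N^\eps,\qquad |Y^C_t-Y^C_s-\Lambda_C(t-s)|\le N^\eps\big(1+\sqrt{t-s}\big).
\]
The limit defining $\Sigma$ exists, and $\Cov(Y_t)=t\Sigma+O(1)$.
\end{lemma}
\begin{proof}
We have $0\le\log\|\Psi^C(s,t)\|-(Y^C_t-Y^C_s)\le-\log\min_m(\hat u_s)_m$. The right side is at most $Kh$ if $\nu(s-h,s)\ge1$, so it has an exponential tail. This gives the first displayed bound, and shows that $\E\rho^C_0=\Lambda_C$.

Define $\rho^{C,h}_t$ like $\rho_t^C$, with $\hat u_t$ replaced by the normalization of $\one\Psi^C(t-h,t)$. By \eqref{eq:birk},
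\[
\E\big[|\rho^C_t-\rho_t^{C,h}|\mid\mathcal F_{t-h}\big]\le Ke^{-ch}.
\]
So $\rho^C$ is local, and \eqref{eq:lln} gives the second bound. Taking $h=t/2$ and using the exponential mixing of $J$ gives the conditional estimate. That estimate implies that all covariances of the processes $\rho^C$ decay exponentially, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:trop}
Let $D$ be a union of blocks, none of them rigid. W.o.p., for all $s\le2N$,
\[
\log\|\Psi(0,s)\|\ge L_Y(0,s)-N^\eps,\qquad \log\|\Psi^D(0,s)\|\le\max\{L_Y(0,s),-cs\}+N^\eps.
\]
\end{lemma}
\begin{proof}
Put $h=N^{\eps/3}$, and apply Lemma \ref{lem:walk} with $\eps/3$. W.o.p. $\Psi(t,t+h)_{ml}\ge e^{-Kh}$ whenever $l\preceq m$ and $0\le t\le 3N$. Take a chain and times attaining $L_Y(0,s)$, and insert a window of length $h$ after each piece. Shifting the pieces changes each increment of $Y$ by $O(h)$. We obtain $\log\|\Psi(0,s+rh)\|\ge L_Y(0,s)-Kh$, which gives the first bound.

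For the second, repeated variation of constants gives
\begin{equation}\label{eq:duhamel}
\|\Psi^D(0,s)\|\le K(1+s)^d\max\prod_j\|\Psi^{C_j}(s_{j-1},s_j)\|,
\end{equation}
where the maximum is over chains $C_1\succ\dots\succ C_r$ of blocks in $D$ and times $0=s_0\le\dots\le s_r=s$. Consider a run of consecutive non-critical pieces of total length $\ell$. It contributes at most $Kh^2-c\ell$ to the logarithm of the product. If the run is the whole chain, we are done. Otherwise we extend an adjacent diffusive piece over the run. This changes the increment of $Y$ on that piece by at least $-h(1+\sqrt\ell)\ge-Kh^2-c\ell$. So all runs can be removed at a total cost of $Kh^2$.
\end{proof}

\subsection{Rigid Blocks}

Fix a rigid block $C$.

\begin{lemma}\label{lem:rigid}
There are positive, bounded, local processes $u,v$ with $u_s\Psi^C(s,t)=u_t$, $\Psi^C(s,t)v_t=v_s$ and $u_tv_t=1$, where $u_t$ is $\mathcal F_t$-measurable. Positive stationary solutions of these equations are unique up to scaling. Almost surely, for all $s\le t$,
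\begin{equation}\label{eq:rank}
c\le\|\Psi^C(s,t)\|\le K,\qquad \Psi^C(s,t)=v_su_t+O\big(e^{-c\nu(s,t)}\big).
\end{equation}
\end{lemma}
\begin{proof}
We use Gordin's decomposition \cite{Gor}. By Lemma \ref{lem:walk}, $\chi_t=\int_t^\infty\E[\rho^C_r\mid\mathcal F_t]\,dr$ is bounded. It is local, as one sees by truncating the integral and replacing $\rho^C$ by $\rho^{C,h}$. The process $Y^C_t+\chi_t-\chi_0$ is a martingale with stationary increments. Its variance is $t\Sigma_{CC}=0$, so it vanishes. Hence a continuous version of $u_t=e^{-\chi_t}\hat u_t$ satisfies $u_s\Psi^C(s,t)=u_t$ and $c\le|u_t|\le K$. This gives the lower bound in \eqref{eq:rank}.

Given $J_0$, the vector $u_0$ is independent of $\Psi^C(0,\cdot)$, and $u_0\ge c\one$ with positive probability. Since $u_0\Psi^C(0,t)$ is bounded, so is $\Psi^C(0,t)$, by a deterministic constant. Stationarity and continuity give the upper bound.

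By \eqref{eq:birk}, row $m$ of $\Psi^C(s,t)$ lies between $\alpha u_t$ and $\alpha'u_t$, where $\log(\alpha'/\alpha)\le Ke^{-c\nu(s,t)}$. These bounds persist, with the same $\alpha$ and $\alpha'$, when $t$ increases. So $v_s=\lim_{t\to\infty}\Psi^C(s,t)\one/|u_t|$ exists and is positive, and its $m$-th entry lies in $[\alpha,\alpha']$. The remaining properties of $v$ and the second part of \eqref{eq:rank} follow. Finally, two positive stationary solutions have the same direction by \eqref{eq:birk}. Their ratio is constant in time, hence deterministic by ergodicity.
\end{proof}

Define
\[
\alpha^{C,H}_s=u_{s-H}\Psi(s-H,s)\iota_{J_s},
\]
and let $U_C$ be the set of species outside $C$ that lead to $C$.

\begin{lemma}\label{lem:up}
The mean $\E\alpha_0^{C,H}$ increases with $H$ to a positive limit $a_C$. If $a_C<\infty$, then $\E[\|\Psi^{U_C}(0,t)\|\mid J_0]\le Ke^{-ct}$. In particular, $U_C$ then contains no critical block.
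\end{lemma}
\begin{proof}
Monotonicity follows from $u_0\Psi(0,h)\ge u_h$ and stationarity. The limit is positive because $C$ is fed. Write $U=U_C$, and let $A^{CU}$ be the submatrix of $A$ with rows in $C$ and columns in $U$. Variation of constants and stationarity give
\[
a_C\ge\int_0^\infty\E\big[u_0A_0^{CU}\Psi^U(0,t)(\iota_{J_t})_U\big]\,dt.
\]
Each species of $U$ leads to $C$, and is fed, along paths within $U$. So for each $j$, both
\[
\E\big[u_0A_0^{CU}\Psi^U(0,1);J_1=j\big]\qquad\text{and}\qquad\E\big[\Psi^U(0,1)(\iota_{J_1})_U\mid J_0=j\big]
\]
are strictly positive vectors. By the Markov property at times $1$ and $t+1$, the integrand at time $t+2$ is at least $c\,m(t)$, where $m(t)=\max_j\E[\|\Psi^U(0,t)\|\mid J_0=j]$. If $a_C<\infty$, then $m$ is integrable. It is also submultiplicative, so it decays exponentially.
\end{proof}

Let $F^C_j$ be the vector field on $[0,1]^C$ obtained from $F_j$ by setting the other coordinates to zero.

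\begin{lemma}\label{lem:asym}
Suppose that $b_C>0$. W.o.p. the following holds for all $s_0\in[0,N]$ and $x\in[N^{-1/2},N^{-1/4}]$. The solution of $\dot g=F^C_{J_s}(g)$ with $g(s_0)=x\one$ satisfies
\[
g(s)=\frac{u_s+O(N^{-0.1})}{b_C\,(s-s_0)}\qquad\text{for }s_0+N^{0.9}\le s\le2N.
\]
\end{lemma}
\begin{proof}
Let $h=N^{0.01}$ and $z(s)=g(s)v_s$. By \eqref{eq:F},
\[
\dot z=-\Gamma_{J_s}(g)v_s+O(|g|^3)=O(|g|^2).
\]
By \eqref{eq:F} and \eqref{eq:rank}, $|g(t)|\le K|g(s)|$ for $t\ge s$. In particular $|g|\le Kx$. Since $c\le|v|\le K$, on $[s_0,s_0+h]$ we have $cx\le z\le Kx$, and thus $|g|\le K_1z$ for a constant $K_1$.

For $s\ge s_0+h$, variation of constants gives $g(s)=g(s-h)\Psi^C(s-h,s)+O(h|g(s-h)|^2)$. W.o.p. $\nu(s-h,s)\ge ch$ for all $s\le 2N$. Then \eqref{eq:rank} yields
\[
z(s)=z(s-h)+O\big(hx|g(s-h)|\big),\qquad g(s)=z(s)u_s+O\big(hx|g(s-h)|\big).
\]
Enlarge $K_1$ so that $K_1\ge2\sup|u|$, and note that $hx\to0$. For large $N$, the bound $|g(s-h)|\le K_1z(s-h)$ therefore implies $z(s)\ge z(s-h)/2$ and $|g(s)|\le K_1z(s)$. By induction these hold throughout. So for $s\ge s_0+h$,
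\[
g(s)=z(s)\big(u_s+O(hx)\big),\qquad \frac d{ds}\frac1{z}=\Gamma_{J_s}(u_s)v_s+O(hx).
\]
The process $\Gamma_{J_s}(u_s)v_s$ is local and has mean $b_C$. Integrating and using \eqref{eq:lln}, we obtain $1/z(s)=b_C(s-s_0)+O(N^{0.8})$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Write $\theta=\sum_{C\text{ rigid}}a_C/b_C$. We place $J$ and $B$ on one probability space by Lemma \ref{lem:couple}. Then w.o.p.
\begin{equation}\label{eq:LL}
|L_Y(0,s)-L_B(0,s)|\le KN^{0.44}\qquad\text{for all }s\le N.
\end{equation}

\textbf{Part 1: the upper bound.} Take $\sigma=\frac12$ in \eqref{eq:dual}. Suppose first that $b_C=0$ for some rigid block. Then no reaction with source in $C$ has two product molecules in $C$, so $F^C$ is linear. By comparison and \eqref{eq:rank}, $|g(s)|\ge\frac12\|\Psi^C(0,s)\|\ge c$. Lemma \ref{lem:feedback} then shows that $\E e^{-\Xi_t}$ decays exponentially. So we may assume that all $b_C$ are positive.

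Fix $H$. By comparison and Lemma \ref{lem:asym} with $s_0=0$, w.o.p. for all $s\in[N,2N]$ the vector $g(s-H)$ dominates a non-negative vector of the form
\[
\sum_{C\text{ rigid}}\frac{u^C_{s-H}}{b_C\,s}+O(N^{-1.1}),
\]
where $u^C$ is the process $u$ of the block $C$. Over a time $H$, the solution started from this vector differs from the linear evolution by $O(N^{-2})$. Hence
\[
\beta_{J_s}(g(s))\ge\sum_{C\text{ rigid}}\frac{\alpha^{C,H}_s}{b_C\,s}-O(N^{-1.1}).
\]
Put $\theta_H=\sum_C\E\alpha_0^{C,H}/b_C$. By \eqref{eq:lln} and integration by parts, w.o.p. $\Xi_{2N}-\Xi_N\ge\theta_H\log2-O(N^{-0.1})$. Summing over the powers of two $N\in[t^\eps,t/2]$, we get $\Xi_t\ge(1-2\eps)\theta_H\log t$, w.o.p. as $t\to\infty$.

By Lemma \ref{lem:feedback}, the event $\{\max_{s\le t}\log\|\Psi(0,s)\|>t^\eps\}$ contributes a negligible amount to $\E e^{-\Xi_t}$. On its complement we apply Lemma \ref{lem:trop}, and \eqref{eq:LL} at the powers of two between $t^\eps$ and $2t$. Up to a negligible term,
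\[
\E e^{-\Xi_t}\le t^{-(1-2\eps)\theta_H}\,\PP\big(L_B(0,s)\le K(t^\eps+s^{0.44})\text{ for all }s\le t\big).
\]
If $\gamma<\infty$, the last probability is at most $Kt^{-(1-3\eps)\gamma}$ by Lemma \ref{lem:persist}(iii). If $\gamma=\infty$, it is at most $p(ct^{0.12})$ by scaling, and so is negligible. Letting $\eps\to0$ and $H\to\infty$ proves the upper bound, including the case $\Theta=\infty$.

\textbf{Part 2: the lower bound.} Assume $\Theta<\infty$ and take $\sigma=1$. Let $U$ be the union of the sets $U_C$ over the rigid blocks. Let $D$ consist of the species that lead to no rigid block. By Lemma \ref{lem:up}, $U$ contains no critical block, so $[d]$ is the disjoint union of $U$, $D$ and the rigid blocks. Moreover:
\begin{itemize}
\item a species that leads to $U$ belongs to $U$, and $\E[\|\Psi^U(0,t)\|\mid J_0]\le Ke^{-ct}$;
\item a species of $D$ leads only to species of $D$, so $g_D(s)\le\one\Psi^D(0,s)$;
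\item a rigid block leads only to itself and to species of $D$.
\end{itemize}

Let $N$ be a power of two. Put $H=\eps_0\log N$, with $\eps_0>0$ so small that always $\|\Psi(s-H,s)\|\le KN^{0.05}$. Define
\[
R_N=\int_N^{2N}\Big(\|\Psi^U(N/2,s)\|+\frac1N\int_{N/2}^{s-H}\|\Psi^U(r,s)\|\,dr\Big)ds.
\]
Then $\E[R_N\mid J_{N/2}]\le Ke^{-cH}\le KN^{-2\delta}$ for some $\delta\in(0,0.05)$. Let $G_N$ be the event that the following hold.
\begin{itemize}
\item[(G1)] $\log\|\Psi^D(0,s)\|\le\max\{L_B(0,s),-cs\}+s^{0.46}$ for $N^{0.9}\le s\le2N$.
\item[(G2)] The conclusion of Lemma \ref{lem:asym} holds for every rigid block.
\item[(G3)] $\int_N^{2N}s^{-1}\alpha_s^{C,H}\,ds\le a_C\log2+N^{-0.1}$ for every rigid block.
\item[(G4)] $R_N\le N^{-\delta}$.
\end{itemize}
This event is determined by $J$ and $B$ up to time $2N$. Conditions (G1)--(G3) hold w.o.p. For (G1), apply Lemma \ref{lem:trop} and \eqref{eq:LL} at the powers of two between $N^{0.9}$ and $2N$. For (G3), apply \eqref{eq:lln} to the local process $N^{-0.05}\alpha^{C,H}$.

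We now condition on $\Omega_{10t}$, for $t\ge N$. Choose times $s'\in[N/4,N/2]$ and $s''\in[2N,3N]$ of the form $k^7$, as in Lemma \ref{lem:couple}. By Markov's inequality and Lemma \ref{lem:couple}, (G4) fails with probability at most $KN^{-\delta}$ given $\Omega_{s'}$. Also $p(s'')\ge c\,p(s')\ge cN^{-\gamma}$. Hence $\PP(G_N^c\mid\Omega_{s''})\le KN^{-\delta}$, and Lemma \ref{lem:persist}(i) gives
\[
\PP(G_N^c\mid\Omega_{10t})\le KN^{-\delta/2}.
\]
These bounds are summable over the powers of two. By Lemma \ref{lem:persist}(ii), there is therefore a large $N_0$, not depending on $t$, such that
\[
\Omega^*=\{L_B(0,s)\le2-s^{0.48}\text{ for all }s\le5t\}\cap\bigcap_{N_0\le N\le t}G_N
\]
has probability at least $ct^{-\gamma}$. It suffices to show that $\Xi_t\le\theta\log t+K$ on $\Omega^*$.

Work on $\Omega^*$, fix a power of two $N\in[N_0,t]$, and put $s_0=N^{0.9}$. By (G1), $|g_D(s)|\le e^{-N^{0.4}}$ on $[s_0,2N]$. For a rigid block $C$, let $\bar g$ solve the equation with vector field $F^C$ and $\bar g(s_0)=g_C(s_0)$. The difference $\Delta=g_C-\bar g$ is non-negative. By \eqref{eq:F} it satisfies $\dot\Delta\le\Delta A^C_s+K|g_D|\one$, so it is negligible on $[s_0,2N]$ by \eqref{eq:rank}.

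Again by \eqref{eq:F}, $N^{-1/4}\bar g$ is a subsolution, and it starts below $N^{-1/4}\one$. So (G2) gives $\bar g(2s_0)\le KN^{1/4-0.9}\one\le N^{-1/2}\one$. A second application of (G2), from time $2s_0$, gives
\begin{equation}\label{eq:gC}
g_C(s)\le\frac{u^C_s+KN^{-0.1}\one}{b_C\,s}\qquad\text{for }s\in[N/2,2N].
\end{equation}
In particular, all coordinates of $g$ outside $U$ are $O(1/N)$ on this interval. Hence $\dot g_U\le g_UA^U_s+KN^{-1}\one$ there. For $s\in[N,2N]$ it follows that
\[
|g_U(s-H)\Psi(s-H,s)|\le\|\Psi^U(N/2,s)\|+\frac KN\int_{N/2}^{s-H}\|\Psi^U(r,s)\|\,dr.
\]
Now use $\beta_{J_s}(g(s))\le g(s-H)\Psi(s-H,s)\iota_{J_s}$, and split $g(s-H)$ over $D$, $U$ and the rigid blocks. With \eqref{eq:gC}, (G3) and (G4), this gives
\[
\Xi_{2N}-\Xi_N\le\sum_{C\text{ rigid}}\frac1{b_C}\int_N^{2N}\frac{\alpha_s^{C,H}}s\,ds+KN^{-0.05}+KR_N\le\theta\log2+KN^{-\delta}.
\]
Summing over $N$ and using $\Xi_{N_0}\le KN_0$, we obtain $\Xi_t\le\theta\log t+K$. This completes the proof of \eqref{eq:main}.

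\textbf{Part 3: recurrence and transience.} If $x\le x'$, the processes started from $(x,i)$ and $(x',i)$ can be coupled so that the first stays below the second. Indeed, the second is the first together with the descendants of the extra molecules.

If $\Theta>1$, it follows that $\int_0^\infty\E\,2^{-|X_t|}\,dt<\infty$ from every initial state. So all states are transient, and $|X_t|\to\infty$ almost surely.

If $\Theta\le1$, then $\int_0^\infty\PP(X_t=0)\,dt=\infty$. The states $(0,i)$ communicate, so they are recurrent. They are null recurrent because $\PP(X_t=0)\to0$. Since every species is fed, for each $x$ their class contains a state $(x',i)$ with $x'\ge x$. From this state $X$ reaches $0$ almost surely. By the coupling, the same is true from $(x,i)$.\qed

\section{Examples}\label{sec:ex}

All networks below have mass-action kinetics. In the first three examples there are two environments, and switching occurs at rate $\kappa$ in each direction.

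Conjecture 43 of \cite{CHX} concerns linear models with vectors $v^i\ge0$ such that $(v^iM_i)_m>0$ for all $m\in\supp(v^i)$. It asserts that, for small $\kappa$, every state containing a species of $\bigcap_i\supp(v^i)$ is evanescent.

\begin{example}\label{ex:false}
Both environments contain $0\xrightarrow{1}S_3$, and in addition
\[
\mathcal R_1\colon\ S_3\xrightarrow{1}S_1\xrightarrow{1}2S_1,\quad S_2\xrightarrow{2}0;\qquad\qquad
\mathcal R_2\colon\ S_3\xrightarrow{1}S_2\xrightarrow{1}2S_2,\quad S_1\xrightarrow{2}0.
\]
\end{example}

\begin{prop}
Example \ref{ex:false} satisfies the hypotheses of \cite[Conjecture 43]{CHX}, but it is irreducible and exponentially ergodic for every $\kappa>0$. Hence the conjecture is false.
\end{prop}
\begin{proof}
Here
\[
M_1=\begin{pmatrix}1&0&1\\0&-2&0\\0&0&-1\end{pmatrix},\qquad M_2=\begin{pmatrix}-2&0&0\\0&1&1\\0&0&-1\end{pmatrix}.
\]
The vectors $v^1=(2,0,1)$ and $v^2=(0,2,1)$ satisfy $v^iM_i=v^i$, and both supports contain $3$. Every species can be created and removed, so the chain is irreducible. The blocks are singletons, with exponents $-\frac12,-\frac12,-1$ for every $\kappa$. Theorem \ref{thm:rec} applies.
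\end{proof}

The conjecture fails because $S_3$ leads to growth without taking part in it. Proposition \ref{prop:slow} and Theorem \ref{thm:trans} give a correct version: states containing $S_m$ are evanescent for small $\kappa$ if $\sum_iw_ir_i(m)>0$. (The submatrix $M_1^{\{1,3\}}$ also shows that the ``only if'' part of \cite[Proposition 51(ii)]{CHX} fails for reducible matrices.)

The next model is \cite[Example 44]{CHX}. Conjecture 46 there asserts that, for some $\alpha>0$, it is transient for all small $\kappa$.

\begin{example}\label{ex:true}
For $\alpha>0$, let
\begin{align*}
\mathcal R_1&\colon\ S_1\xrightarrow{1}4S_1+S_2,\quad S_2\xrightarrow{1}S_1,\quad 0\xrightarrow{1}S_3\xrightarrow{\alpha}0;\\
\mathcal R_2&\colon\ S_3\xrightarrow{1}4S_3+S_2,\quad S_2\xrightarrow{1}S_3,\quad 0\xrightarrow{1}S_1\xrightarrow{\alpha}0.
\end{align*}
\end{example}

\begin{prop}
In Example \ref{ex:true}, every state is evanescent for every $\alpha>0$ and every $\kappa\le1$. Hence \cite[Conjecture 46]{CHX} is true.
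\end{prop}
\begin{proof}
In each environment, the irreducible submatrix containing the index $2$ is $\left(\begin{smallmatrix}3&1\\1&-1\end{smallmatrix}\right)$, up to a permutation. This symmetric matrix has largest eigenvalue $1+\sqrt5$, with eigenvector $(1,\sqrt5-2)$. The second coordinate of the unit eigenvector has square greater than $1/20$. So $(e^{tM_i})_{22}\ge e^{(1+\sqrt5)t}/20$. The proof of Proposition \ref{prop:slow} gives $\Lambda\ge1+\sqrt5-\kappa\log20$, which is positive for $\kappa\le1$. All species are fed, so Theorem \ref{thm:trans}(a) applies.
\end{proof}

The switching rate can also cause a phase transition that $\Lambda$ does not detect.

\begin{example}\label{ex:rigid}
Both environments contain $0\xrightarrow{1}S_1\xrightarrow{1}S_1+S_2$ and $0\xleftarrow{2}S_2\xrightarrow{2}2S_2$. In addition, $\mathcal R_1$ contains $S_1\xrightarrow{1}2S_1$ and $\mathcal R_2$ contains $S_1\xrightarrow{3}0$.
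\end{example}

\begin{prop}
In Example \ref{ex:rigid}, $\Lambda=0$ for every $\kappa$. The process is null recurrent if $\kappa\ge7/2$, and evanescent if $\kappa<7/2$.
\end{prop}
\begin{proof}
The block $\{1\}$ has exponent $-1$. The block $C=\{2\}$ is rigid, with $u=v=1$ and $b_C=2$. By the Feynman--Kac formula,
\[
a_C=\int_0^\infty\E\,\Phi^{\{1\}}(t,0)\,dt=\int_0^\infty w\exp\left(t\begin{pmatrix}1-\kappa&\kappa\\\kappa&-3-\kappa\end{pmatrix}\right)\one\,dt .
\]
This is infinite for $\kappa\le3/2$, and equals $(2\kappa+1)/(2\kappa-3)$ otherwise. Thus $\Theta=a_C/2\le1$ iff $\kappa\ge7/2$.
\end{proof}

The last example shows that species which never interact cannot be classified one at a time.

\begin{example}
Suppose that there are no rigid blocks and that no two diffusive blocks are comparable. Then $\gamma$ is the exponent for the exit time of $B$ from an orthant.

For two blocks with correlation $\varrho$, the formula for planar wedges \cite{Spi} gives $\Theta=\pi/(2\arccos(-\varrho))$. So the process is null recurrent iff $\varrho\ge0$, as for the Lindley process in \cite{PW}. For $m$ uncorrelated blocks, $\Theta=m/2$.

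For instance, let the environment consist of $d$ signs $\sigma_m$, each flipping independently at rate $\kappa$. Let species $m$ have the reactions $0\to S_m$ and $S_m\to0$ with constants $1$, and $S_m\to2S_m$ with constant $1+\sigma_m/2$. For every $\kappa$, the process is null recurrent if $d\le2$ and evanescent if $d\ge3$.\hfill //
\end{example}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:crit} assumes that every species is fed. It does not cover a critical model started with molecules of an unfed species, which may be conserved and act as a further source. Outside linear models we have no result at $\Lambda=0$, and our result for $\Lambda>0$ is limited to Theorem \ref{thm:trans}(b). Remark \ref{rem:quad} shows that the sign of $\Lambda$ no longer decides stability once quadratic rates are allowed.

Within Theorem \ref{thm:crit}, we do not know whether the $o(1)$ in \eqref{eq:main} can be replaced by a constant factor. We also have no closed formula for $\gamma$ for a general partial order and covariance matrix.

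\appendix
\section*{Appendix}

\subsection*{Coupling with Brownian motion}

We use the following theorem of Zaitsev \cite[Theorem 1.1]{Zai}, combined with Strassen's theorem. Consider a sum of independent centered random vectors, each of norm at most $\tau$, and let $\lambda>0$. The sum can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $\lambda$ with probability at most $Ke^{-c\lambda/\tau}$. Here $c$ and $K$ depend only on the dimension. The blocking argument below is in the style of \cite{BP}.

\begin{lemma}\label{lem:couple}
Let $t_k=k^7$. One can construct $J$ and $B$ on one probability space, together with a filtration $\mathcal G_{t_k}\supseteq\mathcal F_{t_k}\vee\sigma(B_s:s\le t_k)$, so that the following hold. Given $\mathcal G_{t_k}$, the process $(J_{t_k+s})_{s\ge0}$ has the law of the chain started from $J_{t_k}$, and $(B_{t_k+s}-B_{t_k})_{s\ge0}$ has the law of $B$. Moreover, w.o.p. $\sup_{s\le N}|Y_s-B_s|\le N^{0.44}$.
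\end{lemma}
\begin{proof}
Let $\xi(s,t)=(\log\|\Psi^C(s,t)\|)_{C\text{ diffusive}}$, which depends only on $J$ on $[s,t]$. We first claim that, given $J_0=j$, the vector $\xi(0,T)$ can be coupled with a centered Gaussian vector of covariance $T\Sigma$ to within $T^{1/3+3\eps}$, w.o.p. as $T\to\infty$. Since the event $J_0=j$ has positive probability, conditioning on it preserves statements that hold w.o.p.

Put $m=\lceil T^{1/3}\rceil$, $\ell=T/m$ and $h=T^\eps$. With $\rho^{C,h}$ as in the proof of Lemma \ref{lem:walk}, define
\[
\eta_i=\Big(\int_{(i-1)\ell+2h}^{i\ell}\rho_s^{C,h}\,ds\Big)_{C\text{ diffusive}},\qquad i\in[m].
\]
By Lemma \ref{lem:walk} and its proof, w.o.p. $\xi(0,T)=\sum_i\eta_i+O(mh)$ and $|\eta_i|\le T^{1/3+\eps}$. The $\eta_i$ depend on stretches of $J$ at distance at least $h$ from each other and from time $0$. So they are within negligible total variation distance of independent copies of their stationary law.

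Truncating these copies at $T^{1/3+\eps}$ and centering them has a negligible effect. Their sum then has covariance $T\Sigma+O(mh)$, and Zaitsev's theorem couples it with a Gaussian vector to within $T^{1/3+2\eps}$ w.o.p. Finally, if two covariance matrices differ by $O(mh)$, their square roots differ by $O(\sqrt{mh})$. This proves the claim.

Let $\mathcal G_0=\mathcal F_0$. Given $\mathcal G_{t_k}$, sample $J$ on $[t_k,t_{k+1}]$ together with $B_{t_{k+1}}-B_{t_k}$, using the coupling above with $j=J_{t_k}$. Fill in $B$ with an independent Brownian bridge, and let $\mathcal G_{t_{k+1}}$ be generated by everything sampled so far. The conditional laws are as stated.

W.o.p. the intervals with $t_k\le N^{0.4}$ contribute $O(N^{0.4})$ to $Y-B$. W.o.p. each later interval that begins before $N$ contributes $N^{2/7+O(\eps)}$, and there are at most $N^{1/7}$ of them. Within an interval, $Y$ and $B$ oscillate by at most $N^{3/7+\eps}$ w.o.p. Since $3/7<0.44$, the lemma follows.
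\end{proof}

\subsection*{Persistence}

For one-dimensional Brownian motion, the insensitivity of persistence probabilities to a slowly moving boundary goes back to Uchiyama \cite{Uch}. We need a version for $L_B$. Assume that there is a diffusive block; otherwise (i)--(iii) below are trivial, with $\gamma=0$.

\begin{lemma}\label{lem:persist}
If the range of $\Sigma$ contains no strictly positive vector, then $p(t)\le Ke^{-ct}$ and $\gamma=\infty$. Otherwise $\gamma$ exists in $[\frac12,\infty)$, we have $ct^{-\gamma}\le p(t)\le Kt^{-\gamma}$ for $t\ge1$, and the following hold for $t\ge2$.
\begin{itemize}
\item[(i)] Let $1\le s\le t/2$. Let $\mathcal G$ be a $\sigma$-field that contains $\sigma(B_r:r\le s)$ and is independent of the later increments of $B$. Then $\PP(E\mid\Omega_t)\le K\,\PP(E\mid\Omega_s)^{1/2}$ for all $E\in\mathcal G$.
\item[(ii)] $\PP\big(L_B(0,s)\le2-s^{0.48}\text{ for all }s\le t/2\mid\Omega_t\big)\ge c$.
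\item[(iii)] For any $K_1$ and small $\eps>0$, $\PP\big(L_B(0,s)\le K_1(t^\eps+s^{0.44})\text{ for all }s\le t\big)=O(t^{-(1-3\eps)\gamma})$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\Omega_t$, every coordinate of $B$ stays below $1$ up to time $t$. Hence $p(t)\le Kt^{-1/2}$. If the range of $\Sigma$ contains no strictly positive vector, then by Gordan's theorem it is orthogonal to a nonzero vector $\zeta\ge0$. Since $\zeta\cdot B=0$, on $\Omega_t$ some fixed coordinate of $B$ stays in a fixed bounded interval. Its variance is positive, so $p(t)\le Ke^{-ct}$.

Otherwise choose $\mu=\Sigma\zeta\ge\one$. For $s\le t$ and nondecreasing $f$ with $f(0)=0$, the definition of $L$ gives
\begin{equation}\label{eq:L}
L_B(s,t)-|B_s|\le L_B(0,t)\le L_B(0,s)+L_B(s,t),\qquad L_{\omega-f\mu}(0,t)\le L_\omega(0,t)-f(t).
\end{equation}
By scaling, replacing the barrier $1$ in $\Omega_t$ by $x$ gives probability $p(t/x^2)$. By the Cameron--Martin theorem, the law of $B+f\mu$ has density
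\[
\exp\Big(\int f'\,d(\zeta\cdot B)-\frac{\zeta\cdot\mu}2\int(f')^2\Big)
\]
with respect to that of $B$. If $\int(f')^2\le K$, Jensen's inequality gives
\begin{equation}\label{eq:CM}
\PP(B+f\mu\in\Omega_t)\ge c\,p(t)\exp\E\Big[\int f'\,d(\zeta\cdot B)\Bigm|\Omega_t\Big].
\end{equation}

\emph{Doubling.} With positive probability, $B$ stays so close to the path $s\mapsto-2s\mu$ on $[0,1]$ that $\Omega_1$ holds and $L_B(0,1)\le-1$. By \eqref{eq:L} and scaling, $p(4t)\ge p(1+4t)\ge c\,p(t)$ for all $t>0$. Hence $p(t/x^2)\le K(1+x)^Kp(t)$ for all $x>0$.

\emph{Moments.} The increment $\Delta_k=B_{t2^{-k}}-B_{t2^{-k-1}}$ is independent of $\Omega_{t2^{-k-1}}\supseteq\Omega_t$. By doubling,
\[
\E\big[|\Delta_k|^r\mid\Omega_t\big]\le K_r\,(t2^{-k})^{r/2}K^{k+1},
\]
where $K$ does not depend on $r$. For large $r$, the $r$-th roots are summable over $k\ge0$. Therefore, for every $r$,
\begin{equation}\label{eq:mom}
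\E\big[|B_t|^r\mid\Omega_t\big]\le K_r\,t^{r/2}.
\end{equation}

\emph{The power law.} For $\mathcal G$ as in (i), \eqref{eq:L} gives
\begin{equation}\label{eq:markov}
\PP(\Omega_t\mid\mathcal G)\le\one_{\Omega_s}\,p\Big(\frac{t-s}{(1+|B_s|)^2}\Big).
\end{equation}
Apply this with $st$ in place of $t$, for $s\ge1$ and $t\ge2$. By doubling and \eqref{eq:mom},
\[
p(st)\le Kp(t)\,\E\big[(1+|B_s|/\sqrt s)^K;\Omega_s\big]\le Kp(s)p(t).
\]
The same bound is trivial for $1\le t\le2$.

Next take $f(r)=\min(r,s)/\sqrt s$. By \eqref{eq:CM} and \eqref{eq:mom}, $\PP(B+f\mu\in\Omega_s)\ge c\,p(s)$. On this event $\Omega_s$ holds and $L_B(0,s)\le1-\sqrt s$. By \eqref{eq:L} and scaling, $p(st)\ge p(s+st)\ge c\,p(s)p(t)$. Fekete's lemma, applied to $Kp$ and to $cp$, shows that $\gamma$ exists, is finite, and satisfies $ct^{-\gamma}\le p(t)\le Kt^{-\gamma}$.

\emph{Proof of (i).} By \eqref{eq:markov} and the power law, every $\mathcal G$-measurable $W\ge0$ satisfies
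\[
\E[W\mid\Omega_t]\le K\,\E\big[W(1+|B_s|/\sqrt s)^{2\gamma}\mid\Omega_s\big]\le K\,\E[W^2\mid\Omega_s]^{1/2},
\]
where the last step uses the Cauchy--Schwarz inequality and \eqref{eq:mom}. This proves (i). It also shows that $\E[|B_s|\mid\Omega_t]\le K\sqrt{1+s}$ for all $s\le t/2$.

\emph{Proof of (ii).} Take $f(s)=(1+\min(s,t/2))^{0.48}-1$. Integrating by parts, the conditional expectation in \eqref{eq:CM} is bounded in absolute value by
\[
K(1+t)^{-0.52+0.5}+K\int_0^\infty(1+s)^{-1.52+0.5}\,ds\le K.
\]
So $\PP(B+f\mu\in\Omega_t)\ge c\,p(t)$. By \eqref{eq:L}, this event is contained in $\Omega_t$ and in the event of (ii).

\emph{Proof of (iii).} Take $f(s)=K_1((1+s)^{0.44}-1)$. On the event in question, $L_{B-f\mu}(0,s)\le2K_1t^\eps$ for all $s\le t$. Since $\int_0^\infty(f')^2<\infty$, the density of the law of $B-f\mu$ has all moments bounded, uniformly in $t$. By H\"older's inequality, the probability is at most $K\,p(t^{1-2\eps}/4K_1^2)^{1-\eps}=O(t^{-(1-3\eps)\gamma})$.
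\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} R. Aoun, S. Brofferio and M. Peign\'e. Recurrence of multidimensional affine recursions in the critical case. arXiv:2408.03853, 2024.
\bibitem{Bau} E. Bauernschubert. Recurrence and transience of critical branching processes in random environment with immigration and an application to excited random walks. \emph{Adv. Appl. Probab.}, 46:687--703, 2014.
\bibitem{BLSS} M. Bena\"im, C. Lobry, T. Sari and \'E. Strickler. A note on the top Lyapunov exponent of linear cooperative systems. arXiv:2302.05874, 2023.
\bibitem{BS} M. Bena\"im and \'E. Strickler. Random switching between vector fields having a common zero. \emph{Ann. Appl. Probab.}, 29:326--375, 2019.
\bibitem{BP} I. Berkes and W. Philipp. Approximation theorems for independent and weakly dependent random vectors. \emph{Ann. Probab.}, 7:29--54, 1979.
\bibitem{CHX} D. Cappelletti, A. S. Howells and C. Xu. Stability of randomly switching stochastic reaction networks with asymptotically linear transition rates. arXiv:2507.09421, 2025.
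\bibitem{CPW} D. Cappelletti, A. Pal Majumder and C. Wiuf. The dynamics of stochastic mono-molecular reaction systems in stochastic environments. \emph{Stochastic Process. Appl.}, 137:106--148, 2021.
\bibitem{CK} W. Cygan and J. Kloas. On recurrence of the multidimensional Lindley process. arXiv:1707.01714, 2017.
\bibitem{Gor} M. I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.
\bibitem{IJ} S. Irons and J. Jordan. Critical branching processes in random environment with immigration and an application to randomised reproducing graphs. arXiv:2607.02019, 2026.
\bibitem{Key} E. S. Key. Limiting distributions and regeneration times for multitype branching processes with immigration in a random environment. \emph{Ann. Probab.}, 15:344--353, 1987.
\bibitem{Kha} R. Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, second edition, 2012.
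\bibitem{MT} S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.}, 25:518--548, 1993.
\bibitem{Pak} A. G. Pakes. On the critical Galton--Watson process with immigration. \emph{J. Austral. Math. Soc.}, 12:476--482, 1971.
\bibitem{PW} M. Peign\'e and W. Woess. Recurrence of 2-dimensional queueing processes, and random walk exit times from the quadrant. arXiv:1909.00616, 2019.
\bibitem{Roi} A. Roitershtein. A note on multitype branching processes with immigration in a random environment. \emph{Ann. Probab.}, 35:1573--1592, 2007.
\bibitem{Sen} E. Seneta. \emph{Non-negative Matrices and Markov Chains}. Springer, second edition, 1981.
\bibitem{Spi} F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.}, 87:187--197, 1958.
\bibitem{Uch} K. Uchiyama. Brownian first exit from and sojourn over one sided moving boundary and application. \emph{Z. Wahrsch. Verw. Gebiete}, 54:75--116, 1980.
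\bibitem{WKJ} B. Wu, H. Kang and C. Jia. Long-time behavior of reducible stochastic linear reaction networks: a spectral and structural classification. arXiv:2610.11443, 2026.
\bibitem{Zai} A. Yu. Zaitsev. On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. \emph{Probab. Theory Related Fields}, 74:535--566, 1987.
\end{thebibliography}

\end{document}
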